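\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Xscr}{\mathcal{X}}
\newcommand{\Bir}{\mathfrak{B}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
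\newtheorem{remark}[lemma]{Remark}

\title{The relations between noncommutative quadratic transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Presotto proved that quadratic transforms between three dimensional Sklyanin $\ZZ$-algebras are invertible when certain base points lie in different orbits. We remove this condition, and then determine all relations between quadratic transforms: they follow from the inversion relations and the symmetries of the Cremona transform. This gives a presentation of the groupoid of all isomorphisms between Sklyanin function fields modulo inner automorphisms, and an explicit description of their outer automorphism groups. The classification holds in characteristic zero for translations of any order, and in every characteristic for translations of infinite order.
\end{abstract}
\maketitle
\tableofcontents

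\section{Introduction}

We work over an algebraically closed field $k$, and all maps are $k$-linear. Let $E$ be a smooth projective curve of genus one and let $\tau\neq\mathrm{id}$ be a translation of $E$. To these data one attaches quadratic and cubic Sklyanin $\ZZ$-algebras \cite{ATV1,V2}, which play the role of noncommutative planes and quadrics. Each has a function field, which is a division ring.

Presotto and Van den Bergh \cite{PV} and Presotto \cite{Pr} constructed inclusions of $\ZZ$-algebras that imitate the classical birational maps between $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$. Their compositions are called \emph{quadratic transforms}. The main result of \cite{Pr}, Theorem 7.4, states that a quadratic transform has an inverse of the same kind, provided that the two base points of each step from a plane to a quadric lie in different $\tau$-orbits.

After recalling the definitions in \S\ref{sec:summary}, we show in \S\ref{sec:invert} that this condition is not needed.

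\begin{theorem*}[Theorem \ref{thm:inverse}]
Every quadratic transform $A'\hookrightarrow A^{(2^m)}$ has an inverse which is a quadratic transform $A\hookrightarrow A'^{(2^n)}$ with $|n-m|\leq1$.
\end{theorem*}

This theorem provides one family of relations between quadratic transforms. Our main purpose is to find all of them. For this we assume
\begin{equation}\label{eq:H}
\text{$\tau$ has infinite order, or $k$ has characteristic zero.}\tag{H}
\end{equation}
Let $t\in\Pic^0(E)$ be the class of $\tau^{-1}p-p$, and put $G=\Pic(E)/\ZZ t$. The set $\Omega$ of elements of degree one in $G$ is the set of $\tau$-orbits. Each $\lambda\in G$ of degree three determines the function field $D_\lambda$ of a noncommutative plane, and $D_\lambda$ has a canonical valuation with residue field $k(E)$.

Let $\Bir$ be the groupoid whose objects are these $\lambda$, and whose morphisms are \emph{all} isomorphisms $D_{\lambda'}\to D_\lambda$ inducing the identity on $k(E)$, modulo inner automorphisms. The condition on $k(E)$ is only a normalization; see \S\ref{sec:models}. The Cremona transform with base points $p,q,r$ gives a morphism
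\[
C(\lambda;p,q,r):\ 2\lambda-p-q-r\longrightarrow\lambda .
\]

\begin{theorem*}[Theorem \ref{thm:relations}]
The morphism $C(\lambda;p,q,r)$ depends only on $\lambda$ and on the unordered triple of orbits $p,q,r\in\Omega$, with repetitions allowed. The groupoid $\Bir$ is presented by these morphisms and the relations
\begin{gather}
C(\lambda;p,q,r)=1\qquad\text{if }p+q+r=\lambda,\label{R1}\tag{R1}\\
C(\lambda;p,q,r)\circ C(2\lambda-p-q-r;\ \lambda-q-r,\ \lambda-p-r,\ s)=C(\lambda;p,q,s).\label{R2}\tag{R2}
\end{gather}
\end{theorem*}

Both relations are instances of the inversion theorem. Relation \eqref{R1} cancels a passage from a plane to a quadric and back, and \eqref{R2} cancels a passage from a quadric to a plane and back.

To show that there are no further relations one needs invariants of an isomorphism of division rings. We construct them in \S\ref{sec:bimodules} and \S\ref{sec:mult}. Every morphism $\varphi$ of $\Bir$ has a degree $d(\varphi)=d(\varphi^{-1})$ and multiplicities $m_{o,1}(\varphi)\geq m_{o,2}(\varphi)\geq\dots$ at each orbit $o$. They satisfy the intersection formula (Theorem \ref{thm:classes})
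\[
d(\varphi^{-1}\psi)=d(\varphi)d(\psi)-\sum_{o,i}m_{o,i}(\varphi)\,m_{o,i}(\psi),
\]
and only identity morphisms have degree one. So a morphism with a given target is determined by its degree and multiplicities. In \S\ref{sec:relations} we determine which values occur. They form an explicit subset $\Hscr$ of the lattice $\Lambda=\ZZ h\oplus\bigoplus_{o\in\Omega,\,i\geq1}\ZZ e_{o,i}$. Define $\rho:\Lambda\to G$ by $\rho(h)=\lambda$ and $\rho(e_{o,i})=o$.

\begin{theorem*}[Theorem \ref{thm:out}]
The group $\Out(D_\lambda)$ is isomorphic to the group of isometries $w$ of $\Lambda$ such that $w\Hscr=\Hscr$ and $\rho w=s_*\rho$ for some automorphism $s$ of $E$ commuting with $\tau$.
\end{theorem*}

In particular, all complex Sklyanin function fields with $\tau$ of infinite order have isomorphic outer automorphism groups, although each of these fields determines its pair $(E,\tau)$.

The closest earlier results concern isomorphisms between noncommutative blowups. They are due to Presotto \cite{Pr2}, to Rogalski, Sierra and Stafford \cite{RSS} and, in great generality, to Rains \cite{Ra1,Ra2}. Rains shows that his rational surfaces carry the Coxeter symmetries of their commutative counterparts, and he describes the equivalences between these surfaces. Thus the validity of the above relations is close to his work. Our contribution is their completeness inside the division ring, and the determination of $\Out(D_\lambda)$.

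The commutative models for our statements are the Noether--Castelnuovo theorem, Gizatullin's relations \cite{Gi}, Manin's lattice \cite{Ma}, and Pan's theorem on Cremona maps preserving a cubic \cite{Pan}. Bimodules have been used to study maps between algebras of this kind in \cite{BK,LT}. The local analysis in \S\ref{sec:mult} is a variant of Van den Bergh's \cite{V1}, and the proof of the intersection formula is modelled on Katz's middle convolution \cite{Ka}.

Translations of finite order are treated in Appendix \ref{sec:finite}. In positive characteristic we prove only the inversion results of \S\ref{sec:invert} for them.

\section{$\ZZ$-algebras and the constructions in \cite{Pr}}\label{sec:summary}

We write $\Pic(E)$ additively and identify points with classes of degree one, so that $\tau^{-1}p=p+t$. A \emph{quadratic helix} is a sequence $(L_i)_{i\in\ZZ}$ of line bundles of degree $3$ with $L_{i+1}=L_i+t$. A \emph{cubic helix} is a sequence of line bundles of degree $2$ with $L_{i+2}=L_i+t$ and $L_{i+1}\neq L_i$. Put
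\[
\bar A_{i,j}=H^0(E,L_i\otimes\dots\otimes L_{j-1}).
\]
The \emph{Sklyanin $\ZZ$-algebra} $A$ of the helix is generated by the $\bar A_{i,i+1}$, subject to the quadratic, respectively cubic, relations of $\bar A$. It is a $\ZZ$-domain with a $\ZZ$-field of fractions $Q$ (see \cite{ATV2} and \cite[Appendix A]{Pr}), and its function field is $Q_{0,0}$. We write $A^{(v)}_{i,j}=A_{vi,vj}$ and $A(n)_{i,j}=A_{i+n,j+n}$.

The surjection $A\to\bar A$ is bijective in degrees $\leq2$ in the quadratic case, and in degrees $\leq3$ in the cubic case \cite{V2}. In these degrees, identities can therefore be checked up to scalars by comparing divisors.

\begin{definition}
An \emph{elementary transform} is one of the following.
\begin{enumerate}[(I)]
\item Let $A$ be cubic and $r\in E$. Let $A'$ have the quadratic helix $L'_i=L_{2i}+L_{2i+1}-(r+it)$. The map $A'\to A^{(2)}$ identifies $A'_{i,i+1}$ with the sections in $A_{2i,2i+2}$ that vanish at $r+it$.
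\item Let $A$ be quadratic and $p,q\in E$ with $q\notin\{p,p+t\}$. Put $p_{2j}=p+jt$ and $p_{2j+1}=q+jt$. Let $A'$ have the cubic helix $L'_i=L_i-p_i$. The map $A'\to A$ identifies $A'_{i,i+1}$ with the space $V_i(p_i)$ of sections in $A_{i,i+1}$ that vanish at $p_i$.
\end{enumerate}
A \emph{quadratic transform} is a composition of elementary transforms.
\end{definition}

The condition in (II) says exactly that $(L'_i)$ is a cubic helix. The maps are defined up to a scalar on each $A'_{i,i+1}$, and these scalars will play no role.

That (I) is a homomorphism is \cite[Theorem 5.1]{Pr}. For (II) we use \cite[Theorem 5.4]{Pr} when $p,q$ lie in different orbits. Such pairs are dense in $E\times E$. The map (II) is a homomorphism if and only if $\dim V_i(p_i)V_{i+1}(p_{i+1})V_{i+2}(p_{i+2})\leq6$ for all $i$. This condition is closed, so it holds for all pairs.

Following \cite[\S7]{Pr}, a homomorphism $\phi:A\to A^{(v)}$ is \emph{inner} if $\phi(a)=z_iaz_j^{-1}$ for $a\in A_{i,j}$, where $z_0=1$, $z_i\in A_{vi,i}$ for $i<0$, and $z_i^{-1}\in A_{i,vi}$ for $i>0$. Maps $\gamma:A'\to A^{(w)}$ and $\delta:A\to A'^{(v)}$ are \emph{inverse} if $\gamma\delta$ and $\delta\gamma$ are inner. They are then injective and induce mutually inverse isomorphisms of function fields.

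\section{Inverting quadratic transforms}\label{sec:invert}

\begin{theorem}\label{thm:inverse}
Every quadratic transform $\gamma:A'\to A^{(2^m)}$ has an inverse which is a quadratic transform $\delta:A\to A'^{(2^n)}$ with $|n-m|\leq1$.
\end{theorem}

\begin{proof}
Inverses can be composed \cite[Lemma 7.5]{Pr}. The two types alternate in a composition, and inversion will exchange them, which gives $|n-m|\leq1$. So let $\gamma$ be elementary. We define $\delta$ and effective divisors $u_a,v_b$ for $a,b\in\ZZ$.
\begin{itemize}
\item If $\gamma$ has type (I), put $p_i=L_{i+1}-r$. Let $\delta$ have type (II) at $(p_0,p_1)$, and put $u_a=r+at$, $v_b=p_b$.
\item If $\gamma$ has type (II), put $r=L_1-p-q$. Let $\delta$ have type (I) at $r$, and put $u_a=p_{2a}+p_{2a+1}$, $v_b=r+bt$.
\end{itemize}
In the first case $L'_i-p_i=L_i$, and in the second $L'_{2i}+L'_{2i+1}-(r+it)=L_i$. So $\delta$ is defined and has source $A$. The same recipe applied to $\delta$ returns $\gamma$. Hence it suffices to prove that $\phi=\gamma\delta:A\to A^{(2)}$ is inner. On $A_{i,i+1}$, the map $\phi$ is multiplication by a section with divisor $u_i+v_i$.

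The divisor $u_a+v_b$ has class $L_n$ with $n=2a+b+1$. Let $\ell_{a,b}\in A_{n,n+1}$ have this divisor; these elements correspond to the $\delta_{i,j}$ of \cite[\S8]{Pr}. Let $U_{n,a}\subset A_{n,n+2}$ consist of the sections vanishing on $u_a$. We claim that
\begin{equation}\label{eq:move}
U_{n,a}\,\ell_{a+1,b}=\ell_{a,b}\,U_{n+1,a+1}\qquad(n=2a+b+1).
\end{equation}
In type (I), both sides consist of the sections in $A_{n,n+3}=\bar A_{n,n+3}$ that vanish on $u_a+u_{a+1}+v_b$. In type (II) we have $U_{n,a}=V_n(p_{2a})V_{n+1}(p_{2a+1})$ for all $n,a$, because the two line bundles of degree two involved are not isomorphic. Let $\ell'\in A_{n+1,n+2}$ have divisor $p_{2a+1}+p_{2a+2}+v_b$. Comparing divisors in degree two gives
\[
V_{n+1}(p_{2a+1})\ell_{a+1,b}=\ell'V_{n+2}(p_{2a+3}),\qquad V_n(p_{2a})\ell'=\ell_{a,b}V_{n+1}(p_{2a+2}),
\]
and \eqref{eq:move} follows.

Now put $z_0=1$ and
\[
z_i^{-1}=\ell_{0,i-1}\ell_{1,i-2}\cdots\ell_{i-1,0}\quad(i>0),\qquad
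z_i=\ell_{i,-1}\ell_{i+1,-2}\cdots\ell_{-1,i}\quad(i<0).
\]
Let $0\neq x\in A_{i,i+1}$. We have $x\ell_{0,i}\in U_{i,0}$ and $\ell_{-1,i}x\in U_{i-1,-1}$. Start from the first fact if $i\geq0$ and from the second if $i<0$. Repeated use of \eqref{eq:move} then gives $z_ixz_{i+1}^{-1}\in A_{2i,2i+2}$. The divisor of this element is $\dv x+u_i+v_i$. Hence $x\mapsto z_ixz_{i+1}^{-1}$ is a scalar multiple of $\phi$ on $A_{i,i+1}$. Rescaling the $z_i$ with $i\neq0$ makes all these scalars $1$.
\end{proof}

Let $A$ be quadratic and $p,q,r\in E$. Let $P_i$ be the divisor $(p+it)+(q+it)+(r+it)$, and let $A'$ have the helix $L_{2i}+L_{2i+1}-P_i$. The \emph{Cremona transform} $A'\to A^{(2)}$ of \cite{PV} identifies $A'_{i,i+1}$ with the sections in $A_{2i,2i+2}$ that vanish on $P_i$.

\begin{corollary}\label{cor:cremona}
For every triple $p,q,r$, the Cremona transform is a homomorphism, and it has an inverse which is a Cremona transform.
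\end{corollary}

\begin{proof}
If $q\notin\{p,p+t\}$, it is the composition of (II) at $(p,q)$ with (I) at $r$, and Theorem \ref{thm:inverse} applies. The base points of the inverse are regular functions of $(p,q,r)\in E^3$. The conjugating elements $z_i^{\pm1}$ are products of elements of degree one, whose divisors are also regular functions of $(p,q,r)$. Being a homomorphism is a closed condition. After clearing denominators, so is the proportionality of $\phi$ and $x\mapsto z_ixz_{i+1}^{-1}$ on $A_{i,i+1}$, where $\phi$ is either composition with the inverse. Neither of these two maps is ever zero, as one sees in $\bar A$. The general case follows.
\end{proof}

\section{Models of the function field}\label{sec:models}

From now on we assume \eqref{eq:H}. For $L\in\Pic^3(E)$ let $A_L$ be the $\ZZ$-algebra of the helix $(L+it)$, and let $D_L$ be its function field. It is the $\ZZ$-algebra of a graded Sklyanin algebra $\mathsf A$, a noetherian domain with a central element $g$ of degree $3$ \cite{ATV1,ATV2}. Put
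\[
R=\mathsf A[g^{-1}]_0\subset D_L,\qquad R_n=\mathsf A_{3n}g^{-n}=R_1^n,\qquad \mathsf R=\bigoplus_nR_n=\mathsf A^{(3)}.
\]
Then $B=\gr R=\mathsf R/g\mathsf R$ is the twisted homogeneous coordinate ring of $E$ for $\tau$ and a line bundle of degree $9$, and $\qgr B\simeq\coh E$ \cite{AV}. Setting $\nu=-n$ on $R_n\setminus R_{n-1}$ defines a valuation of $D_L$ with
\[
\gr D_L=k(E)[\xi^{\pm1}],\qquad \xi f=(f\circ\tau)\xi.
\]
If $\tau$ has infinite order, then every nonzero graded ideal of $B$ has finite codimension, since $E$ has no finite orbit.

The next statement goes back to Artin \cite{Ar}.

\begin{lemma}\label{lem:valuation}
Every isomorphism between such function fields preserves $\nu$.
\end{lemma}

\begin{proof}
For finite order see Appendix \ref{sec:finite}. Let $\tau$ have infinite order. Let $\nu'$ be any valuation of $D_L$ over $k$ with value group $\ZZ$ and commutative residue field, and put $-r=\min\nu'(R_1)$. The ring $R$ is simple \cite[Theorem 7.3]{ATV2} and not commutative, so it does not map to the residue field. Hence $r>0$. Sending $R_n$ to its symbols of value $-rn$ defines a homomorphism $B\to\gr_{\nu'}D_L$. Its image is infinite dimensional, so it is injective. Thus $\nu'=r\nu$, and $r=1$.
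\end{proof}

Hence an isomorphism of function fields induces an isomorphism of the pairs $(E,\tau)$. Conversely, an isomorphism of pairs transports $\ZZ$-algebras. So we lose nothing by considering only \emph{marked} isomorphisms $D_{L'}\to D_L$, those that induce the identity on $k(E)$. Cremona transforms are marked, since they preserve ratios of sections.

We have $A_{L+t}=A_L(1)$. Conjugation by a nonzero element of $(A_L)_{0,1}$ is a marked isomorphism $D_{L+t}\to D_L$, unique up to an inner automorphism. We use it to identify $D_{L+t}$ with $D_L$. (For consistency when $t$ is torsion, see Appendix \ref{sec:finite}.) This defines the fields $D_\lambda$ and the groupoid $\Bir$ of the introduction.

Fix one of these fields $D$. A \emph{model} is a pair $X=(L,\iota)$ with $\iota:D_L\to D$ marked. We write $\lambda_X\in G$ for the class of $L$, and regard $R$ as a subring of $D$. Models $X$ and $X'$ are \emph{equivalent} if $\iota^{-1}\iota'$ is an identity morphism of $\Bir$. So equivalence classes of models correspond to morphisms of $\Bir$ with a fixed target.

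\begin{lemma}\label{lem:equiv}
Suppose that there is an equivalence $\qgr\mathsf A'\simeq\qgr\mathsf A$ that commutes with the generic fibre functors to $D$-vector spaces. Then $X$ and $X'$ are equivalent.
\end{lemma}

\begin{proof}
We use the Euler form and Serre duality on $\qgr\mathsf A$, as in \cite{DV}. The image $F$ of $\Oscr'(j)$ is torsion free of rank one, and $\chi(F,F)=1$. After a shift, its class is $[\Oscr]-c[\mathrm{point}]$. Then $\chi(F,F)=1-2c$, so $c=0$ and $\chi(\Oscr,F)=1$. Hilbert polynomials show that $\Ext^2(\Oscr,F)=\Hom(F,\Oscr(-3))^*$ vanishes. Hence there is an injection $\Oscr\to F$, and it is an isomorphism.

Since $\dim\Hom(\Oscr'(j),\Oscr'(j+1))=3$, consecutive twists go to consecutive twists. So $\iota^{-1}\iota'$ is induced by an isomorphism $A_{L'}\to A_L(i)$ followed by conjugation by some $u\in Q_{0,i}$. Conjugation by $g$ identifies $A_L(i)$ with $A_L(i+3)$, so we may assume that $u$ has $g$-adic value zero. Then $A_{L'}\to A_L(i)$ preserves ratios of sections, and hence comes from isomorphisms of line bundles. Thus $L'=L+it$, and $\iota^{-1}\iota'$ is one of our identifications, up to an inner automorphism.
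\end{proof}

Let $\Lambda_X$ be the lattice with orthogonal basis $h$, $e_{o,i}$ ($o\in\Omega$, $i\geq1$), where $h^2=1$ and $e_{o,i}^2=-1$. Define $\rho_X:\Lambda_X\to G$ by $h\mapsto\lambda_X$ and $e_{o,i}\mapsto o$. The following is our main technical result.

\begin{theorem}\label{thm:classes}
To each pair of models one can attach, naturally with respect to isomorphisms of $D$, a class
\[
c_X(X')=d(X,X')\,h-\sum m_{o,i}\,e_{o,i}\in\Lambda_X
\]
with $d(X,X')=d(X',X)\geq1$ and $m_{o,1}\geq m_{o,2}\geq\dots\geq0$, so that the following hold. Here $\Delta_X(X')=\sum m_{o,i}\,o$, an element of the free abelian group $\ZZ\Omega$.
\begin{enumerate}[(a)]
\item $\rho_X(c_X(X'))=\lambda_{X'}$.
\item $c_X(X')\cdot c_X(X'')=d(X',X'')$.
\item $d(X,X')=1$ if and only if $X$ and $X'$ are equivalent.
\item $\Delta_X(X'')\leq\Delta_{X'}(X'')+d(X',X'')\Delta_X(X')$.
\item If $X'$ is obtained from $X$ by the Cremona transform at $p,q,r$, then $\Delta_X(X')\leq p+q+r$ in $\ZZ\Omega$.
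\end{enumerate}
\end{theorem}

Taking degrees in (a), and $X''=X'$ in (b), gives Noether's equalities
\begin{equation}\label{eq:noether}
\sum m_{o,i}=3d-3,\qquad\sum m_{o,i}^2=d^2-1.
\end{equation}
In the next two sections we prove the theorem when $\tau$ has infinite order.

\section{The bimodule associated to two models}\label{sec:bimodules}

In this section and the next, $\tau$ has infinite order, and $R,R',R''\subset D$ belong to models $X,X',X''$. All statements have mirror images, obtained by exchanging left and right.

\subsection{Torsion modules}
Since $R$ is simple and infinite dimensional, it has no nonzero finite dimensional modules. For a finitely generated graded $\mathsf A$-module $N$, the module $\Ext^j_{\mathsf A}(N,\mathsf A)$ has GK-dimension at most $3-j$ \cite[Theorem 4.1]{ATV2}. For $j\geq2$ it therefore vanishes after inverting $g$. So $R$ is hereditary, and torsion free $R$-modules are flat.

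A \emph{lattice} is a nonzero finitely generated submodule of $D$. A left lattice $I$ is projective, its dual $I^*=\{x\in D:Ix\subset R\}$ is a right lattice, and $I^{**}=I$.

Let $Y$ be a finitely generated torsion $R$-module. For a good filtration, $\gr Y$ defines a sheaf of finite length on $E$. Let $\partial Y\in\ZZ\Omega$ be the image of its cycle. This image is unchanged by degree shifts. So, by the usual argument for characteristic cycles, $\partial Y$ is independent of the filtration and additive in $Y$. It is nonzero if $Y\neq0$, so $Y$ has finite length. Put
\[
\deg Y=\tfrac13\deg\partial Y.
\]

Write $B_1=H^0(E,\Oscr(\mathfrak m))\xi$. If $y\in D^\times$ has symbol $f\xi^e$, let $\dv_R(y)\in\ZZ\Omega$ be the image of $\dv f+e\mathfrak m$. This is a homomorphism, and $\partial(R/Ry)=\partial(R/yR)=\dv_R(y)$ for $y\in R$. Moreover, for a fixed $\kappa\in\ZZ\Omega$ of degree zero,
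\begin{equation}\label{eq:kappa}
\dv_R(y)-\dv_{R'}(y)=-\nu(y)\,\kappa .
\end{equation}

For a finite union of orbits $\Sigma$, let $\Sscr_\Sigma$ be the set of homogeneous elements of $B$ that vanish nowhere on $\Sigma$. Since $\Omega$ is infinite, any effective divisor disjoint from $\Sigma$ can be completed, by points outside $\Sigma$, to a divisor in any given class whose degree is larger by at least two. Hence $\Sscr_\Sigma$ meets $B_1$ and is an Ore set on both sides. For the same reason, the degree zero part of $B\Sscr_\Sigma^{-1}$ is the ring $\Oscr_\Sigma$ of functions regular on $\Sigma$.

\begin{lemma}\label{lem:torsion}
Let $Y$ be a left and $Y'$ a right $R$-module, both of finite length.
\begin{enumerate}[(i)]
\item $\deg Y$ is an integer, and the class of $\partial Y$ in $G$ is $(\deg Y)\lambda_X$. Modules of degree one exist.
\item An additive function of $Y$ with values in a torsion free group is zero if it vanishes on all $R/Ry$ with $y\neq0$.
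\item The spaces $\Tor_i(Y',Y)$ are finite dimensional, and
\[
\chi(Y',Y):=\dim\Tor_0(Y',Y)-\dim\Tor_1(Y',Y)=\deg Y'\deg Y.
\]
\item The duality $\Ext^1(-,R)$ preserves degrees, and $\Hom(Y,Y)$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $Y=N[g^{-1}]_0$ with $N$ finitely generated and without $g$-torsion. Reduce a finite free resolution of $N$ modulo $g$. The module $\mathsf A(i)$ gives a line bundle of class $i\lambda_X$ in $G$. So the class of $\partial Y$ is an integer multiple of $\lambda_X$. For $0\neq x\in\mathsf A_1$, the module $N=\mathsf A/\mathsf Ax$ gives degree one.

(ii) The group $K_0(R)$ is a quotient of the graded Grothendieck group $\ZZ[u^{\pm1}]$ of $\mathsf A$. The ideal generated by $1-u^3$ and $(1-u)^3$, the classes of $\mathsf A/g\mathsf A$ and $k$, maps to zero. So $K_0(R)$ has rank one. By the localization sequence for $R\subset D$, a positive multiple of $[Y]$ lies in the subgroup generated by the $[R/Ry]$.

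(iii) Let $y$ have symbol $\bar y\in B_e$. On the degree $a$ part of the point module of $p$, it acts by its value at $\tau^ap$, which is nonzero for $a\gg0$. Hence $\bar y$ acts bijectively on $\gr Y'$ in high degrees, where each component has dimension $3\deg Y'$. So $y$ has finite dimensional kernel and cokernel on $Y'$, and $\chi(Y',R/Ry)=3e\deg Y'$. Every $Y$ is a quotient of a finite sum of modules $R/Ry$. This gives finiteness in general, and (ii) gives the formula.

(iv) The first claim follows from (ii). The second follows from the finiteness of the kernel of $y$ on $Y$.
\end{proof}

\subsection{The degree of a bimodule}

\begin{lemma}\label{lem:noeth}
Finitely generated graded $R'$-$B$-bimodules and finitely generated $R'$-$R$-bimodules are noetherian. If such a bimodule is torsion over $R'$, it has a finite filtration with factors $S\otimes_kY$, where $S$ is a simple $R'$-module and $Y$ is a finitely generated right module.
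\end{lemma}

\begin{proof}
We follow \cite{AV}. Coherent $R'\otimes\Oscr_E$-modules are noetherian by the Hilbert basis theorem. Each is a quotient of a finite sum of sheaves $R'\otimes(\text{line bundle})$. So its $H^1$ vanishes after twisting by any line bundle of large degree.

Write $B_n=H^0(\mathcal M_n)$, and let $I\subset R'\otimes B$ be a graded subbimodule. Let $\mathcal I_n\otimes\mathcal M_n$ be the sheaf generated by $I_n$. The $\mathcal I_n$ increase, so they are stationary from some $n$ on. Apply the vanishing to the kernel of $I_n\otimes\Oscr_E\to\mathcal I_n\otimes\mathcal M_n$. This gives $I_nB_m=H^0(\mathcal I_n\otimes\mathcal M_{n+m})\supset I_{n+m}$ for $m\gg0$. So $I$ is finitely generated. The case of $R$ follows by passing to associated graded modules.

A nonzero bimodule $N$ which is torsion over $R'$ contains a simple $R'$-module $S$. The endomorphisms of $S$ are scalars by Lemma \ref{lem:torsion}(iv). So $N$ contains the bimodule $S\otimes_k\Hom(S,N)$. Now use noetherian induction.
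\end{proof}

A \emph{correspondence} is a nonzero finitely generated $R'$-$R$-subbimodule $P\subset D$. Choose a left $R'$-lattice $P_0$ with $P=P_0R$. Put $P_a=P_0R_a$ and $\gr_aP=P_a/P_{a-1}$ for $a>0$.

\begin{lemma}\label{lem:tail}
There is a finite set $Z\subset E$ such that, for all $a\gg0$, every $\bar y\in B_e$ without zeros on $\tau^aZ$ induces a bijection $\gr_aP\to\gr_{a+e}P$. In particular, the $R'$-module $\gr_aP$ is eventually independent of $a$ up to isomorphism.
\end{lemma}

\begin{proof}
Let $0\neq m\in P_a$. Choose $m'\in P_{a-1}$ with $\nu(m')\leq\nu(m)$, and write $my=m'y'$ with nonzero $y,y'\in R$. Then $\nu(y')\geq\nu(y)$, so the symbol of $y$ kills the class of $m$. Thus $\gr P$ is torsion over $B$. It is also torsion over $R'$. By Lemma \ref{lem:noeth}, in high degrees it is a finite extension of bimodules $S\otimes(\text{point module})$. Let $Z$ be the set of points that occur.
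\end{proof}

\begin{proposition}\label{prp:degree}
Let $P$ be a correspondence. There are effective $\Theta^l(P),\Theta^r(P)\in\ZZ\Omega$ and an integer $d(P)\geq1$ such that, for modules $Y,Y'$ of finite length,
\[
\partial(P\otimes_RY)=\partial Y+(\deg Y)\Theta^l(P),\qquad
\partial(Y'\otimes_{R'}P)=\partial Y'+(\deg Y')\Theta^r(P),
\]
and both functors multiply degrees by $d(P)$. If $P^0$ is a right $R$-lattice generating $P$, then for $a\gg0$
\begin{equation}\label{eq:theta}
3\Theta^l(P)=\partial(\gr_aP)-\kappa,\qquad 3\Theta^r(P)=\partial(R'_aP^0/R'_{a-1}P^0)+\kappa .
\end{equation}
In particular, $\Theta^l(P)$, $\Theta^r(P)$ and the two modules in \eqref{eq:theta} have degree $3d(P)-3$.
\end{proposition}

\begin{proof}
For left $R'$-lattices put $[I:I']=\partial(I/I\cap I')-\partial(I'/I\cap I')$. Then $[I:Iy]$ is independent of $I$ and is a homomorphism in $y\in D^\times$. So it equals $\dv_{R'}(y)$.

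Let $y\in R$ with $\nu(y)=-e$. By Lemma \ref{lem:tail}, the maps $P_{a+e}/P_ay\to P_{a+e+1}/P_{a+1}y$ are bijective for $a\gg0$. Hence $P/Py$ has finite length, and
\[
\partial(P/Py)=[P_{a+e}:P_a]+[P_a:P_ay]=\dv_R(y)+e\,(\partial(\gr_aP)-\kappa).
\]
Since $P$ is flat, Lemma \ref{lem:torsion}(ii) gives the first formula for all $Y$. A module of degree one shows that $\Theta^l(P)$ is integral, and that $d(P)=1+\frac13\deg\Theta^l(P)$ is an integer. Modules with $\partial Y$ avoiding a given orbit show that $\Theta^l(P)$ is effective.

The other side is symmetric. The two multipliers agree by Lemma \ref{lem:torsion}(iii), because $\chi(Y',P\otimes Y)=\chi(Y'\otimes P,Y)$.
\end{proof}

Let $P\subset P'$ be correspondences. The quotient $W=P'/P$ is torsion on both sides. By Lemma \ref{lem:noeth} it has a composition series with factors $S_j\otimes S'_j$, where $S_j$ and $S'_j$ are simple. Tensoring with $Y$ and using Lemma \ref{lem:torsion}(iii), we find $\Theta^l(P')=\Theta^l(P)+\sum_j(\deg S'_j)\partial S_j$, and similarly on the right. Thus
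\begin{equation}\label{eq:add}
\Theta^r(P)\leq\Theta^r(P'),\qquad d(P')=d(P)+\|W\|,\quad\text{where }\|W\|=\sum_j\deg S_j\deg S'_j.
\end{equation}
So correspondences satisfy the descending chain condition. Any two of them have nonzero intersection. Hence there is a smallest one, $M(R',R)$. We define
\[
d(X,X')=d(M(R',R)).
\]

\subsection{Chains}
A \emph{right chain} for $(R',R)$ is a family $(M_a)_{a\in\ZZ}$ of left $R'$-lattices with $M_aR_1=M_{a+1}$ for all $a$. A \emph{left chain} for $(R,R'')$ is a family $(N_b)_{b\in\ZZ}$ of right $R''$-lattices with $R_1N_b=N_{b+1}$. The point of allowing negative indices is the following.

\begin{lemma}\label{lem:minimal}
The product $J_c=M_aN_{c-a}$ is independent of $a$, and $J_c=M(R',R'')$ for $c\ll0$. In particular, $\bigcup_aM_a=M(R',R)$.
\end{lemma}

\begin{proof}
We have $M_{a+1}N_b=M_aR_1N_b=M_aN_{b+1}$. The $J_c$ are correspondences increasing with $c$. So they equal a fixed $J$ for $c\ll0$. If $J$ is not minimal, there is a surjection $\pi:J\to S\otimes S'$ with $S,S'$ simple. Put
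\[
\Phi=\varinjlim_{a\to-\infty}\Hom_{R'}(M_a,S),\qquad\Phi'=\varinjlim_{b\to-\infty}\Hom_{R''}(N_b,S').
\]
These are a left and a right $R$-module, via $(rf)(m)=f(mr)$ and $(f'r)(n)=f'(rn)$.

Lattices are finitely generated and projective. So the maps $m\otimes n\mapsto\pi(mn)$ define an element $\theta\in\Phi\otimes_k\Phi'$. It is nonzero because $M_aN_b=J$ for all $a,b\ll0$. It satisfies $r\theta=\theta r$ for $r\in R$. Write $\theta=\sum f_i\otimes f'_i$ with the $f'_i$ linearly independent. Then the $f_i$ span a nonzero finite dimensional $R$-module, which is impossible.

For the last claim take $R''=R$ and $N_b=R$ for all $b$.
\end{proof}

Call a chain \emph{regular} if, for some $\Sigma$, every element of $\Sscr_\Sigma$ acts bijectively on $\gr M=\bigoplus_{a\in\ZZ}M_a/M_{a-1}$.

\begin{proposition}\label{prp:chains}
There is a regular right chain $(M_a)$ for $(R',R)$ such that $(M_{-b}^*)_b$ is a regular left chain for $(R,R')$.
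\end{proposition}

\begin{proof}
For a correspondence $P$, Lemma \ref{lem:tail} gives $P_a=\{x:xR_1\subset P_{a+1}\}$ for $a\gg0$. By duality this means $R_1P_{a+1}^*=P_a^*$. So there is a unique left chain whose $b$-th term is $P_{-b}^*$ for $b\ll0$. In particular, chains exist.

Applied to the positive part of a right chain $M$, this construction gives a left chain $M^\vee$. It is the largest left chain $N$ with $M_aN_{-a}\subset R'$, because this product does not depend on $a$. Likewise, a left chain $N$ gives a right chain $N^\vee$. These operations form a Galois connection. So we can choose chains with $M=N^\vee$ and $N=M^\vee$.

Put $\tilde M_a=N_{-a}^*$. Then $M_a\subset\tilde M_a$, with equality for $|a|\gg0$. By Lemma \ref{lem:tail}, choose $\Sigma$ so that $\Sscr_\Sigma$ acts bijectively on $\gr M$ and $\gr N$ in high degrees.

We claim that each $s\in\Sscr_\Sigma$ is injective on $\gr\tilde M$. Suppose it kills the class $\bar m$ of $m\in\tilde M_a$. Let $n\gg0$ and $b\in B_n$. There is $s'\in\Sscr_\Sigma$ with $bs'\in sB$. Then $\bar mbs'=0$, so $\bar mb=0$. Hence $mR_n\subset\tilde M_{a+n-1}$. This means $mN_{1-a}\subset R'$, so $\bar m=0$.

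By duality, $s$ is surjective on $\gr N$, and by symmetry it is surjective on $\gr M$. Take $s$ of degree one. Then the length of $\gr_aM$ is nonincreasing in $a$, and that of $\gr_a\tilde M$ is nondecreasing. They agree for $|a|\gg0$, so both are the same constant. It follows that $M=\tilde M$ and that both chains are regular.
\end{proof}

The graded pieces of these two chains are dual to each other. By Lemmas \ref{lem:torsion}(iv) and \ref{lem:minimal} and Proposition \ref{prp:degree}, we get $d(X,X')=d(X',X)$.

\section{Multiplicities and the intersection formula}\label{sec:mult}

\subsection{The local structure along $E$}
Fix a nonempty finite union of orbits $\Sigma$. Consider the homogeneous elements of $\mathsf R$ with image in $\Sscr_\Sigma$. Since $g$ is central, induction on $n$ shows that they form an Ore set of regular elements in $\mathsf R/g^n\mathsf R$. Let $U$ be the degreewise inverse limit of the localizations. Then $U/gU=B\Sscr_\Sigma^{-1}$.

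The factors of the $g$-adic filtration of $U_i$ are the $\Oscr_\Sigma$-bimodules obtained by twisting $\Oscr_\Sigma$ by $\tau^i,\tau^{i-1},\dots$. Nontrivial powers of $\tau$ have no fixed points. So these bimodules have pairwise comaximal annihilators in $\Oscr_\Sigma\otimes\Oscr_\Sigma$, and all $\Ext$ groups between two different ones vanish. This has two consequences.
\begin{itemize}
\item The map $U_0\to\Oscr_\Sigma$ has an algebra section, unique up to conjugation, because the relevant Hochschild groups $H^2$ and $H^1$ vanish. We fix a section.
\item The map $U_1\to U_1/gU_0$ splits as a map of bimodules. So there is a unit $x\in U_1$ with $xf=(f\circ\tau)x$ for $f\in\Oscr_\Sigma$.
\end{itemize}
Thus $U=U_0[x^{\pm1}]$, and $U_0$ is the skew power series ring over $\Oscr_\Sigma$ in $T=gx^{-1}$.

Let $(M_a)$ be a regular right chain, and take $\Sigma$ large enough. Then $\bigoplus_aM_a/M_{a-n}$ is a graded $U$-module for every $n$. So $\Oscr_\Sigma$ acts compatibly on all the $R'$-modules $M_a/M_{a'}$. By Lemma \ref{lem:torsion}(iv), each of them is a finite sum of primary components $(M_a/M_{a'})_p$ with $p\in\Sigma$.

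The unit $x$ gives isomorphisms $(M_a/M_{a'})_p\cong(M_{a+1}/M_{a'+1})_{\tau p}$. Hence, for fixed $p$, only finitely many $(\gr_aM)_p$ are nonzero. So
\[
V_p=(M_a/M_{a'})_p\qquad(a\gg0\gg a')
\]
is a well defined $R'$-module of finite length, with a commuting action of $\Oscr_{E,p}$. Moreover $x$ identifies $V_p$ with $V_{\tau p}$. For $p$ in the orbit $o$ and a uniformizer $z$ at $p$, we define
\[
m_{o,i}=\deg\,(V_pz^{i-1}/V_pz^i).
\]
For orbits outside $\Sigma$ we put $m_{o,i}=0$. These integers are nonincreasing in $i$. Using $x$ once more,
\begin{equation}\label{eq:sum}
\sum_im_{o,i}=\sum_{p\in o}\deg\,(\gr_0M)_p,\qquad\text{so}\qquad\sum_{o,i}m_{o,i}=3d(X,X')-3.
\end{equation}

We check that the choices do not matter. Conjugate sections give isomorphic modules. If $\Sigma\subset\Sigma'$, then $\Oscr_\Sigma$ is a localization of $\Oscr_{\Sigma'}$, so a section for $\Sigma'$ induces one for $\Sigma$. Finally, two regular chains $M,M'$ have the same union by Lemma \ref{lem:minimal}. So for some $c$ we have $M_{a-c}\subset M'_a\subset M_{a+c}$ for all large $a$. By regularity this holds for all $a$. These inclusions induce $U$-linear maps, which identify the modules $V_p$. This completes the definition of $c_X(X')$.

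The same construction applies to regular left chains. For the chain $(M_{-b}^*)$ it gives the modules $\Ext^1(V_p,R')$, and hence the same integers $m_{o,i}$.

\subsection{Composition}

\begin{proposition}\label{prp:exact}
Let $(M_a)$ be a regular right chain for $(R',R)$, with local modules $V_p$. Let $(N_b)$ be a regular left chain for $(R,R'')$, with local modules $V'_p$. There is an exact sequence of bimodules
\[
0\to M(R',R'')\to M(R',R)\otimes_RM(R,R'')\to\bigoplus_pV_p\otimes_{\Oscr_{E,p}}V'_p\to0,
\]
where $p$ runs over representatives of the orbits.
\end{proposition}

\begin{proof}
Use the same $\Sigma$ for both chains, and write $M,N$ for their unions. By flatness $M\otimes_RN=MN\subset D$. By Lemma \ref{lem:minimal} we must compute $MN/J_c$ for $c\ll0$.

Consider the graded $\mathsf R$-modules $\mathsf M=\bigoplus M_a$ and $\mathsf N=\bigoplus N_b$. The degree $c$ part of $\mathsf M[g^{-1}]\otimes_{\mathsf R}\mathsf N$ is $M\otimes_RN$, and the image of $(\mathsf M\otimes_{\mathsf R}\mathsf N)_c$ in it is $J_c$. Therefore
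\[
MN/J_c=\varinjlim_n\,\bigl((\mathsf Mg^{-n}/\mathsf M)\otimes_{\mathsf R}\mathsf N\bigr)_c .
\]
In the $n$-th term we may replace $\mathsf N$ by $\mathsf N/g^n\mathsf N$. Both factors are then $U$-modules, and we may tensor over $U$. So this term is $(M_{c+n}/M_c)\otimes_{U_0}(N_0/N_{-n})$.

Put $N^\flat=\bigoplus_pN^\flat_p$, where $N^\flat_p=(N_0/N_{-n})_p\subset V'_p$ for $n\gg0$. This is a module over the skew polynomial ring $\Oscr_\Sigma[T]$, and $N^\flat/T^nN^\flat=N_0/N_{-n}$. We obtain
\[
MN/J_c=(M/M_c)\otimes_{\Oscr_\Sigma[T]}N^\flat .
\]
This is the quotient of $\bigoplus_p(M/M_c)_p\otimes_{\Oscr_{E,p}}N^\flat_p$ by the relations $uT\otimes v=u\otimes Tv$. It splits as a sum over the orbits in $\Sigma$.

Fix an orbit $\{\tau^jp\}$, and use $x$ to identify the modules and local rings along it. Choose $\omega$ so that
\[
(\gr_aM)_{\tau^jp}=0\ \text{ for }|j-a|>\omega,\qquad(\gr_bN)_{\tau^jp}=0\ \text{ for }|j+b|>\omega.
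\]
The $N^\flat_{\tau^jp}$ form an increasing family of submodules of $V'_p$, and $T$ acts by the inclusions. They are zero for $j<-\omega$ and equal to $V'_p$ for $j\geq\omega$. If $c<-2\omega$, then $(M/M_c)_{\tau^jp}=V_p$ for all $j\geq-\omega$, and $T$ acts between these components as the identity. So the contribution of the orbit is $\varinjlim_jV_p\otimes N^\flat_{\tau^jp}=V_p\otimes_{\Oscr_{E,p}}V'_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classes}}
We use the following remark twice. Let $V$ be a left $R'$-module of finite length. Let $Y'=R'/yR'\neq0$, with $\dv_{R'}(y)$ disjoint from $\partial V$. Then $\Hom(R'/R'y,-)$ vanishes on all subquotients of $V$, so $y$ is injective on them. On these subquotients $Y'\otimes-$ is therefore exact. By Lemma \ref{lem:torsion}(iii), it takes a module of degree $m$ to a vector space of dimension $m\deg Y'$.

\smallskip
\emph{Part (b).} For finite dimensional $k[[z]]$-modules one has
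\[
\dim(F\otimes_{k[[z]]}F')=\sum_i\dim(z^{i-1}F/z^iF)\,\dim(z^{i-1}F'/z^iF').
\]
Apply the remark on both sides of $V_p\otimes_{\Oscr_{E,p}}V'_p$. This gives $\|V_p\otimes V'_p\|=\sum_im_{o,i}m'_{o,i}$, where $m$ and $m'$ are the multiplicities of $X'$ and $X''$. The middle term in Proposition \ref{prp:exact} is finitely generated, since the outer terms are. By Proposition \ref{prp:degree} its degree is $d(X,X')d(X,X'')$. Now (b) follows from \eqref{eq:add}.

\smallskip
\emph{Parts (a) and (d).} Put $M=M(R',R)$ and $\Delta=\Delta_X(X')$. We claim that
\begin{equation}\label{eq:Delta}
\Theta^r(M)=\Delta .
\end{equation}
Choose $Y'$ as in the remark for $V=\gr_0M$, and with $\partial Y'$ disjoint from $\Delta$. Then $Y'\otimes M$ is filtered by the subspaces $Y'\otimes M_a$, with associated graded module $Y'\otimes\gr M$. The nonnegative part of the latter is a $B$-module generated in degree zero. The stalk of its sheaf at $p\in\Sigma$ is $Y'\otimes(\gr_0M)_p$.

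Choose a finite dimensional subspace $F\subset Y'\otimes M_0$ that generates $Y'\otimes M$ and maps onto $Y'\otimes\gr_0M$. The associated graded module of the good filtration $(FR_a)$ maps onto $(Y'\otimes\gr M)_{\geq0}$. By \eqref{eq:sum} we get $\partial(Y'\otimes M)\geq(\deg Y')\Delta$. Since $\Theta^r(M)$ is effective and $\partial Y'$ avoids $\Delta$, this gives $\Theta^r(M)\geq\Delta$. Both have degree $3d(X,X')-3$, so \eqref{eq:Delta} holds.

For $Y'$ of degree one we now have $\partial(Y'\otimes M)=\partial Y'+\Delta$. By Lemma \ref{lem:torsion}(i), this reads $d(X,X')\lambda_X=\lambda_{X'}+\Delta$ in $G$, which is (a). For (d), apply \eqref{eq:add} to $M(R'',R)\subset M(R'',R')\otimes_{R'}M(R',R)$. By Proposition \ref{prp:degree} and \eqref{eq:Delta}, the invariant $\Theta^r$ of the tensor product is the right hand side of (d).

\smallskip
\emph{Part (e).} Let $\gamma:A'\to A^{(2)}$ be the Cremona transform, and put $\mathfrak b=p+q+r\in\ZZ\Omega$. Let $g_n\in A_{-3n,0}$ and $g'_n\in A'_{-3n,0}$ be the $n$-th powers of the central elements. Put $u_n=g_{2n}^{-1}\gamma(g'_n)\in R$.

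An element of $R'_n$ has the form $y=(g'_n)^{-1}a$ with $a\in A'_{-3n,0}$, and then $u_ny=g_{2n}^{-1}\gamma(a)\in R$. Hence $R'_nR\subset u_n^{-1}R$. If $\nu(y)=-n$, the divisor of $\gamma(a)$ on $E$ exceeds that of $a$ by $P_{-3n}+\dots+P_{-1}$. So $\dv_R(u_ny)=\dv_{R'}(y)+3n\mathfrak b$. By \eqref{eq:kappa},
\[
\partial(R'_nR/R)\leq\dv_R(u_n)=n(3\mathfrak b-\kappa).
\]
Letting $n\to\infty$ and using \eqref{eq:theta}, we get $\Theta^r(R'R)\leq\mathfrak b$. Now (e) follows from \eqref{eq:add} and \eqref{eq:Delta}.

\smallskip
\emph{Part (c).} If the models are equivalent, then $R'=uA[g^{-1}]_{i,i}u^{-1}$ for some $i$ and $u\in Q_{0,i}$. The correspondence $uA[g^{-1}]_{i,0}$ is a lattice, so its degree is one.

Conversely, let $d(X,X')=1$. By Proposition \ref{prp:degree}, $M=M(R',R)$ is a lattice on both sides. As $R$ and $R'$ are simple, they are the right and left orders of $M$. So the dual $N$ of $M$ satisfies $MN=R'$ and $NM=R$.

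Filter $M$ and $N$ by $\nu$. On each side, their Rees modules embed in a shift of $\mathsf R$ or $\mathsf R'$, so they are finitely generated. They form a graded Morita context between $\mathsf R'$ and $\mathsf R$. Each trace ideal contains a power of $g$ and is nonzero modulo $g$. So it has finite codimension. The context therefore induces an equivalence $\qgr\mathsf R'\simeq\qgr\mathsf R$ that commutes with generic fibres. Since $\qgr\mathsf R\simeq\qgr\mathsf A$ \cite{AZ}, Lemma \ref{lem:equiv} applies. \qed

\section{The relations between quadratic transforms}\label{sec:relations}

We return to the general hypothesis \eqref{eq:H}. The basis vectors $e_{o,1},e_{o,2},\dots$ of $\Lambda_X$ are said to lie \emph{over} $o$, and they are ordered by their second index. The \emph{standard vectors} of a sequence $o_1,\dots,o_n$ in $\Omega$ are
\[
e_i=e_{o_i,\,j(i)},\qquad j(i)=\#\{l\leq i:o_l=o_i\}.
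\]
A triple of orbits is \emph{collinear} for $X$ if its sum is $\lambda_X$. ``General'' orbits are chosen successively outside suitable finite subsets of the infinite set $\Omega$.

\subsection{Change of model}
Call $X$ and $X_1$ \emph{adjacent} if $d(X,X_1)=2$ and $\lambda_{X_1}\neq\lambda_X$. By \eqref{eq:noether} and Theorem \ref{thm:classes}(a), this means that
\[
c_X(X_1)=h_1:=2h-e_1-e_2-e_3
\]
for the standard vectors of a noncollinear triple. Every such triple occurs. Indeed, a Cremona transform at points representing it changes $\lambda$, so it has degree greater than one. By Theorem \ref{thm:classes}(e) it has the class $h_1$. Put
\[
f_1=h-e_2-e_3,\qquad f_2=h-e_1-e_3,\qquad f_3=h-e_1-e_2.
\]

\begin{proposition}\label{prp:change}
Let $\Xscr$ be a connected component of the adjacency graph. The lattices $\Lambda_X$, $X\in\Xscr$, can be identified so that $\rho_X$, and $c_X(X')$ for every model $X'$, are independent of $X$.

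If $X_1$ is adjacent to $X$ as above, its basis consists of $h_1,f_1,f_2,f_3$ and the vectors $e_{o,i}$ other than $e_1,e_2,e_3$. Over each orbit the $f_i$ come first, in the order of their indices, and the other vectors keep their order.
\end{proposition}

\begin{proof}
Let $\mathbb L$ be the free abelian group on $\Xscr$ modulo the radical of the form $d$. Every sublattice of $\Lambda_X$ containing $h$ is nondegenerate. So by Theorem \ref{thm:classes}(b), $c_X$ embeds $\mathbb L$ isometrically in $\Lambda_X$. The restriction of $\rho_X$ to $\mathbb L$ is independent of $X$.

Comparing noncollinear triples that differ in one entry, we see that $e_{a,1}-e_{b,1}\in\mathbb L$ for all $a,b\in\Omega$. Hence $3e_{a,1}\in\mathbb L$. Let $\Escr_X\subset\mathbb L\otimes\QQ$ be the set of those $e_{o,i}$ that are congruent to the $e_{a,1}$ modulo $\mathbb L$. It contains the standard vectors of every noncollinear triple, as one sees by replacing the entries, from last to first, by general ones.

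\emph{Step 1.} Let $X_1$ be adjacent to $X$, with basis vectors $e'_{o,i}$. We show that $e'_{a,1}=e_{a,1}$ for some $a$. Let $a,b,c$ be general, and let $X_2$ be adjacent to $X_1$ at this triple. Then $d(X,X_2)=4$ by Theorem \ref{thm:classes}(b). Part (d) gives $\Delta_X(X_2)\leq a+b+c+2\Delta_X(X_1)$, and equality holds since both sides have degree $9$.

So the vector $2h_1-c_X(X_2)$ has coefficient $1$ at $e_{a,1},e_{b,1},e_{c,1}$ and coefficient $0$ at $h$. It equals $e'_{a,1}+e'_{b,1}+e'_{c,1}$, so its square is $-3$. Hence it is $e_{a,1}+e_{b,1}+e_{c,1}$. Applying this to all triples among four general orbits proves the claim.

\emph{Step 2.} Let $f$ be one of $f_1,f_2,f_3$, or an element of $\Escr_X\setminus\{e_1,e_2,e_3\}$. Then $f-e_{a,1}\in\mathbb L$. By Step 1, $f$ lies in $\Lambda_{X_1}$ and $\rho_{X_1}(f)=\rho_X(f)$. Moreover $f^2=-1$, $f\cdot h_1=0$ and $\deg\rho_X(f)=1$. So $f$ is a basis vector of $\Lambda_{X_1}$, and $f\in\Escr_{X_1}$.

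Thus the span of $h$ and $\Escr_X$ lies in the span of $h_1$ and $\Escr_{X_1}$. By symmetry the two spans are equal, and the vectors $f$ exhaust $\Escr_{X_1}$.

\emph{Step 3.} This span is therefore the same for all $X\in\Xscr$, and so it contains $\mathbb L$. Hence $\Escr_X$ is exactly the set of $e_{o,i}$ at which some model in $\Xscr$ has nonzero multiplicity. Multiplicities are nonincreasing. So the part of $\Escr_X$ over $o$ is an initial segment, of length $n(X,o)\leq\infty$.

For the triple $o,a,b$ with $a,b$ general, Step 2 gives $n(X_1,o)=n(X,o)-1$. This can be repeated indefinitely, so $n(X,o)=\infty$. Hence the common span is all of $\Lambda_X$, and $\mathbb L$ spans it over $\QQ$. This identifies the lattices and the maps $\rho_X$. The class $c_X(X')$ of any model is determined by its products with $\mathbb L$, so it is independent of $X$.

\emph{Step 4.} Let $e\neq e'$ be basis vectors over the same orbit. Then $e$ precedes $e'$ if and only if $(e-e')\cdot c>0$ for the class $c$ of some model. This criterion does not involve $X$. The asserted order follows, since $(f_i-e_{o,j})\cdot h=1$ and $f_i-f_j=e_i-e_j$.
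\end{proof}

\begin{proposition}\label{prp:connected}
The adjacency graph is connected. A Cremona transform of $X$ at a triple with standard vectors $e_1,e_2,e_3$ has class $h$ if the triple is collinear, and class $2h-e_1-e_2-e_3$ otherwise.
\end{proposition}

\begin{proof}
Let $p,q,r$ be collinear, and put $\alpha=h-e_1-e_2-e_3$. Pass to a model adjacent to $X$ at $p,q,s$, with $s$ general. In its basis, $h-e_1-e_2$ lies over $r$ and precedes $e_3$. Hence
\begin{equation}\label{eq:bezout}
\alpha\cdot c_X(X')\geq0\quad\text{for every model }X'.
\end{equation}
By Theorem \ref{thm:classes}(e), a Cremona transform at $p,q,r$ has class $h$ or $h+\alpha$. The second is excluded by \eqref{eq:bezout}. The noncollinear case was treated above.

Let $X'$ be any model, and choose $X\in\Xscr$ with $d=d(X,X')$ minimal. Suppose $d>1$. Let $m_1\geq m_2\geq m_3$ be the three largest multiplicities. We may assume that they occur at the standard vectors of a triple. By \eqref{eq:noether} all multiplicities are at most $d-1$, and
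\[
(d-1)(d+1-3m_3)=\sum m_{o,i}(m_{o,i}-m_3)\leq(d-1)(m_1+m_2-2m_3).
\]
This is Noether's inequality $m_1+m_2+m_3>d$. By \eqref{eq:bezout} the triple is not collinear. The corresponding adjacent model $X_1$ has $d(X_1,X')=2d-m_1-m_2-m_3<d$, a contradiction. So $c_X(X')=h$. Then $X'$ is adjacent to every neighbour of $X$, and $X'\in\Xscr$.
\end{proof}

We now have a single lattice $\Lambda$ with a map $\rho$, and every model has a class in $\Lambda$. By Theorem \ref{thm:classes}(b) and (c), two models are equivalent if and only if their classes are equal. Equivalent models have the same labelled basis, by the descriptions in Steps 2 and 4 above.

\subsection{The presentation}
For $n\geq4$ let $\ZZ^{1,n}$ have the orthogonal basis $h,e_1,\dots,e_n$. Let $s_i$ be the reflection in $\alpha_i$, where $\alpha_0=h-e_1-e_2-e_3$ and $\alpha_i=e_i-e_{i+1}$ for $1\leq i<n$. These reflections are the Coxeter generators of the Weyl group $W_n$ of type $E_n$. Thus $s_1,\dots,s_{n-1}$ generate the symmetric group, which is the stabilizer of $h$. The remaining defining relations are
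\[
s_0^2=1,\qquad s_0s_3s_0=s_3s_0s_3,\qquad s_0s_i=s_is_0\quad(i\neq3).
\]

A \emph{frame} is an isometric embedding $j:\ZZ^{1,n}\to\Lambda$ that sends $h$ to the class of a model, and $e_1,\dots,e_n$ to the standard vectors of a sequence of orbits for that model. Proposition \ref{prp:change} gives:
\begin{equation}\label{eq:frame}
\text{if $j$ is a frame and $\rho j(\alpha_i)\neq0$, then $js_i$ is a frame.}
\end{equation}

\begin{theorem}\label{thm:relations}
The morphism $C(\lambda;p,q,r)$ of $\Bir$ depends only on $\lambda$ and on the unordered triple of orbits $p,q,r$. The groupoid $\Bir$ is presented by these morphisms and the relations \eqref{R1} and \eqref{R2}.
\end{theorem}

\begin{proof}
Proposition \ref{prp:connected} gives the first claim and \eqref{R1}, and shows that these morphisms generate $\Bir$.

We check \eqref{R2}. Put $r'=\lambda-p-q$. If $r=r'$ or $s=r$, the relation follows from \eqref{R1}. Otherwise, if $s=r'$, the left side has class $2h_1-f_1-f_2-f_3=h$, as required. In the remaining case let $e_1,\dots,e_4$ be the standard vectors of $p,q,r,s$. The left side has class $2h_1-f_1-f_2-e_4=2h-e_1-e_2-e_4$, which is the class of the right side.

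Let $\mathfrak F$ be the groupoid with the stated presentation. It remains to show that a morphism $\varphi$ of $\mathfrak F$ which becomes an identity in $\Bir$ is an identity.

A \emph{configuration} is a homomorphism $\eta:\ZZ^{1,n}\to G$ with $\deg\eta(h)=3$ and $\deg\eta(e_i)=1$. For a word $w$ in the $s_i$, define a morphism $[\eta,w]:\eta w(h)\to\eta(h)$ of $\mathfrak F$ by
\[
[\eta,s_0]=C(\eta h;\eta e_1,\eta e_2,\eta e_3),\qquad[\eta,s_i]=1\ \ (i>0),\qquad[\eta,ww']=[\eta,w]\,[\eta w,w'].
\]
This depends only on the image of $w$ in $W_n$. Indeed, the commutation relations hold because the triples are unordered. The braid relation is \eqref{R2}. The relation $s_0^2=1$ is \eqref{R2} with $s=r'$, combined with \eqref{R1}.

In particular, the inverse of a generator is a generator, so $\varphi$ is a product of generators. Reserving three new indices for each factor, we can write $\varphi=[\eta,w]$. Keep $\eta$ fixed, and choose such a word $w=s_{i_1}\cdots s_{i_l}$ of minimal length.

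Suppose that $\eta'=\eta s_{i_1}\cdots s_{i_{m-1}}$ kills $\alpha_{i_m}$ for some $m$. Then $\eta's_{i_m}=\eta'$, and $[\eta',s_{i_m}]=1$ by definition or by \eqref{R1}. So this letter could be deleted, contrary to minimality.

Now choose a frame $j$ with $\rho j=\eta$. This is possible because every $\lambda$ occurs for some model. By \eqref{eq:frame}, each $js_{i_1}\cdots s_{i_m}$ is a frame. By Proposition \ref{prp:connected}, its model is the one reached by the corresponding Cremona transforms. Since $\varphi$ is an identity in $\Bir$, we get $jw(h)=j(h)$. So $w$ lies in the symmetric group, and $\varphi=1$.
\end{proof}

\begin{remark}
This also describes the relations between quadratic transforms of quadrics. By Theorem \ref{thm:inverse}, one can conjugate such a relation by an elementary transform into a relation between planes.
\end{remark}

\subsection{The outer automorphism group}
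Fix a model $X$, with basis $h,e_{o,i}$. Let $W$ be the group generated by the reflections in the vectors $e-e'$ and $h-e-e'-e''$, where $e,e',e''$ are distinct among the $e_{o,i}$. A \emph{root} is a $W$-translate of one of these vectors. A root $\alpha$ is \emph{nodal} if $\rho(\alpha)=0$ and either $\alpha\cdot h>0$, or $\alpha=e_{o,i}-e_{o,j}$ with $i<j$. Put
\[
\Hscr=\{c\in Wh:\ c\cdot\alpha\geq0\text{ for every nodal root }\alpha\}.
\]

\begin{theorem}\label{thm:out}
\begin{enumerate}[(i)]
\item The map $X'\mapsto c_X(X')$ is a bijection from the set of equivalence classes of models onto $\Hscr$.
\item The group $\Out(D)$ is isomorphic to the group of isometries $w$ of $\Lambda$ such that $w\Hscr=\Hscr$ and $\rho w=s_*\rho$ for some automorphism $s$ of $E$ commuting with $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Injectivity is known. We work in a frame of $X$ with $n$ large enough for the vectors and reflections under consideration, and suppress $j$. The nodal roots of $W_n$ are then its positive roots in $\ker\rho$.

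Let $c$ be the class of a model. The proof of Theorem \ref{thm:relations} shows that $c=wh$, where $w=s_{i_1}\cdots s_{i_l}$ is reduced and none of the roots $\beta_m=s_{i_1}\cdots s_{i_{m-1}}\alpha_{i_m}$ lies in $\ker\rho$. The $\beta_m$ are exactly the positive roots that $w^{-1}$ makes negative. So for a nodal root $\alpha$, the root $w^{-1}\alpha$ is positive, and $c\cdot\alpha=h\cdot w^{-1}\alpha\geq0$.

Conversely, let $c=wh\in\Hscr$, with $w$ of minimal length. Suppose $\rho(\beta_m)=0$. Then $\beta_m$ is nodal and $w^{-1}\beta_m$ is negative, so $c\cdot\beta_m=0$. The reflection in $\beta_m$ then fixes $c$ and shortens $w$, a contradiction. So \eqref{eq:frame} applies at every step, and $c$ is the class of a model.

(ii) By Lemma \ref{lem:valuation}, an automorphism $\varphi$ of $D$ acts on $k(E)$ through an automorphism $s$ of $E$ commuting with $\tau$. It transports models and their bases, moving the labels by $s$. This gives an isometry $w_\varphi$ of the required kind, which is trivial if $\varphi$ is inner.

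Suppose $w_\varphi=1$. Then $s$ preserves every orbit, so it is a power of $\tau$. (If $\tau$ has infinite order, $s$ is a translation. Otherwise use the irreducibility of $E$.) After composing with an inner automorphism, $\varphi$ is marked. It fixes the class of $X$, so it is an identity of $\Bir$. That is, $\varphi$ is inner.

Finally, let $w$ and $s$ be as in the statement. By (i), $wh$ is the class of a model $X'$, and $\lambda_{X'}=s_*\lambda_X$. We may take $L'=s_*L$. Then $s$ induces an isomorphism $A_L\to A_{L'}$, and hence an automorphism $\varphi$ of $D$ that induces $s$ and takes $X$ to $X'$. The isometry $w^{-1}w_\varphi$ preserves $h$, $\rho$ and $\Hscr$. So it permutes the basis vectors over each orbit and preserves their order. Hence it is the identity.
\end{proof}

\begin{corollary}
If $\tau$ has infinite order, $\Out(D)$ depends up to isomorphism only on the abstract group $G^0=\Pic^0(E)/\ZZ t$. For $k=\mathbb C$, it is the same for all $E$ and all $\tau$ of infinite order.
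\end{corollary}

\begin{proof}
Choose $o\in\Omega$ with $3o=\lambda_X$. This identifies $(G,\lambda_X)$ with $(\ZZ\oplus G^0,(3,0))$. The automorphisms $s$ are the translations, which act by $v\mapsto v+(\deg v)\epsilon$ with $\epsilon\in G^0$. So the description in Theorem \ref{thm:out} involves only $G^0$. Over $\mathbb C$, this group is divisible of cardinality $2^{\aleph_0}$, with torsion subgroup $(\QQ/\ZZ)^3$. These properties determine it.
\end{proof}

\appendix
\section{Translations of finite order}\label{sec:finite}

Let $k$ have characteristic zero and let $\tau$ have order $n\geq2$. We prove Lemma \ref{lem:valuation} and Theorem \ref{thm:classes} by passing to the centre $Z$ of $D$.

We use the following known facts; see \cite[Theorem 7.3]{ATV2}, \cite{ST} and the account in \cite[\S3.1]{BP}. The division ring $D$ has dimension $n^2$ over $Z$. A model $X$ determines a projective plane $\mathbb P_X$ with function field $Z$, and a sheaf of maximal orders $\mathcal A\subset D$ on it, with $\qgr\mathsf A\simeq\coh\mathcal A$. The order $\mathcal A$ is Azumaya away from the locus $\Gamma$ defined by $g$, which is the image of $E$ under a finite map.

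\subsection{The ramification curve}
Central elements have values divisible by $n$, and central units have $\tau$-invariant residues. Since $[D:Z]=n^2$, the valuation $\nu$ has ramification index $n$ over $Z$, and the residue field of $Z$ is $k(E/\tau)$. So $E/\tau$ is the normalization of $\Gamma$, and $\nu=\operatorname{ord}_\Gamma\circ\Nrd$.

The curve $\Gamma$ is not rational, so no birational map of planes contracts it. It is the only curve in $\mathbb P_X$ along which $D$ ramifies. This proves Lemma \ref{lem:valuation}.

A nonzero $x\in A_{i,j}$ is a map between locally projective $\mathcal A$-modules of rank one. Its reduced norm defines an effective divisor $N(x)$ on $\mathbb P_X$. This is additive in products, and $N(g)=\Gamma$.

Suppose that $x$ has nonzero image $\bar x$ in $\bar A$. By Nakayama's lemma, $N(x)$ meets $\Gamma$ only at images of zeros of $\bar x$. For general $x'\in A_{i,j}$, the function $\Nrd(xx'^{-1})$ restricts on $E/\tau$ to the field norm of $\bar x/\bar x'$. Hence $N(x)$ pulls back on $E/\tau$ to the direct image of $\dv\bar x$.

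For $x$ of degree one this gives $\deg N(x)\deg\Gamma=3$. As $\Gamma=N(g)$ is linearly equivalent to a sum of three such divisors, they are lines and $\Gamma$ is a cubic. It has geometric genus one, so $\Gamma=E/\tau$ is smooth. Direct image identifies $G$ with $\Pic(\Gamma)$, the set $\Omega$ with $\Gamma$, and $\lambda_X$ with the class of a line.

\subsection{Proof of Theorem \ref{thm:classes}}
Two models give a birational map $\mathbb P_X\dashrightarrow\mathbb P_{X'}$ that is the identity on $\Gamma$. Let $d(X,X')=d$ be its degree. Let $m_{o,1},m_{o,2},\dots$ be its multiplicities at $o\in\Gamma$ and at the successive infinitely near points of $\Gamma$ over $o$. These are nonincreasing by the proximity inequalities.

The fixed divisor on $\Gamma$ of the homaloidal net is $\Delta_X(X')$, and the moving part has class $\lambda_{X'}$. This gives (a), and hence $\sum m_{o,i}=3d-3$. By the classical Noether equality there are no other base points. So (b) is the usual formula for the intersection of two nets on a common resolution. Part (d) follows by composing the maps and removing fixed components.

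In the situation of (e), let $\gamma$ be the Cremona transform. The lines $N(a)$ of $\mathbb P_{X'}$, for $a\in A'_{0,1}$, correspond to the conics $N(\gamma(a))$ of $\mathbb P_X$, up to a fixed component. The fixed divisor of these conics on $\Gamma$ is $p+q+r$. This gives (e).

For (c), equivalent models have the same plane. Conversely, let $d=1$. Then $\mathcal A$ and $\mathcal A'$ are maximal orders on the same plane. The reflexive hull $\mathcal M$ of $\mathcal A'\mathcal A$ is locally projective over $\mathcal A$, which has local global dimension two. Its endomorphism ring is $\mathcal A'$ by maximality. Its trace ideal $\mathcal I\subset\mathcal A$ is idempotent, and it equals $\mathcal A$ in codimension one.

Suppose that $F=\mathcal A/\mathcal I$ is nonzero. Idempotence gives $\Ext^1(F,F)=0$, so $\chi(F,F)>0$. But $\chi(F,F)=0$ for every object of finite length in $\qgr\mathsf A$. So $\mathcal I=\mathcal A$, the bimodule $\mathcal M$ defines a Morita equivalence, and Lemma \ref{lem:equiv} applies.

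Finally, the composition of $n$ of the identifications $D_{L+t}\to D_L$ in \S\ref{sec:models} acts linearly on the plane and fixes $\Gamma$ pointwise. So it is trivial on $Z$, and it is inner by the Skolem--Noether theorem. The identifications are therefore consistent. \qed

\end{document}
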